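\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathcal{R}}
\newcommand{\ux}{\mathcal{X}}
\newcommand{\um}{\mathcal{M}}
\newcommand{\un}{\mathcal{N}}
\newcommand{\tH}{\tilde H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cech}{\v{C}ech\xspace}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Optimal Approximation Factors for\\ Sparse Euclidean Rips Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rips filtrations describe the shape of a point cloud at all scales, but they
are usually too large to be constructed.
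For $n$ points in $\R^d$ and any fixed $\eps>0$, we give a filtration of size
$n2^{O(d+k\log k)}$ which is a $(\sqrt[4]{3/2}+\eps)$-approximation of the
Euclidean Rips filtration up to homological degree $k$.
For $k\le d$, this improves both the factor $O(d^{0.25})$ and the size
$n2^{O(d\log k)}$ of the scheme of Choudhary, Kerber and Raghvendra.
The constant $\sqrt[4]{3/2}\approx 1.107$ is optimal: for every smaller factor,
some inputs with $n=2^{\Theta(d)}$ require size $2^{\Omega(dk)}$.
If $k$ may be much larger than $d$, we show that the optimal constant for size
$n2^{O(d\log k)}$ is $\sqrt[4]{2}$. For the $L_\infty$-norm we obtain the factor $1+\eps$.
The scheme is based on a graded family of integer lattices and on weighted
Steiner points, each of which replaces many nearly orthogonal input points.
\end{abstract}

\section{Introduction}
\label{section:intro}

\emph{Persistent homology}~\cite{eh-book} records how the holes of a data set
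appear and vanish as a scale parameter grows. For a point cloud, it is commonly
applied to the \emph{Rips filtration}, whose complex at scale $\alpha$ contains
the subsets of diameter at most $\alpha$. The result is a collection of
intervals, the \emph{barcode}. Homology up to degree $k$ depends on all subsets
of at most $k+2$ points, so the direct approach handles about $n^{k+2}$ simplices
for $n$ points. One therefore looks for a much smaller filtration whose barcode
is correct up to a multiplicative factor.

For points in $\R^d$, the known schemes fall into two groups.
Sheehy~\cite{sheehy} achieves the factor $1+\eps$ with
$n(1/\eps)^{O(dk)}$ simplices; see~\cite{bs,dfw,ks} for related constructions.
Choudhary, Kerber and Raghvendra reduce the exponent from $dk$ to $d\log k$, at
the price of a factor that grows with the dimension. With size $n2^{O(d\log k)}$,
they obtain the factor $O(d)$ in~\cite{ckr-poly}. In~\cite{ckr-lattice}, which is
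our starting point, they obtain $3\sqrt2$ for the $L_\infty$-norm and
$3\sqrt2\,d^{0.25}$ for the Euclidean norm. The journal version~\cite{ckr-cubical}
lowers these factors to $2$ and $2d^{0.25}$, and also gives a variant with
$n2^{O(d)}$ cubical cells. Steiner points give $(1+\eps)$-approximations of the
\emph{\Cech filtration}~\cite{hmos,ckr-digital}, and thereby the factor
$\sqrt[4]{2}+\eps$ for the Euclidean Rips filtration. The size proved
in~\cite{ckr-digital} is $n(1/\eps)^{O(d)}2^{O(d\log d+dk)}$, and a reduction of
the last term to $2^{O(d\log d)}$ is announced there.

Less is known about lower bounds. For \Cech filtrations and factors that tend to $1$
as $n$ grows, size $n^{\Omega(\log\log n)}$ can be necessary~\cite{ckr-poly}.
McCabe~\cite{mccabe} recently proved that general metric spaces require
exponential size for factors below $\sqrt2$, and superlinear size for every constant
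factor. These results do not tell us which factor is possible in Euclidean space
without a term $dk$ in the exponent.

\subparagraph*{Contributions}
We determine this factor. For every fixed $\eps>0$, we construct a
$(\sqrt[4]{3/2}+\eps)$-approximation of the Euclidean Rips filtration up to degree
$k$ of size
\[
n2^{O(d+k\log k)}
\]
(Theorem~\ref{theorem:main}). The bound covers all scales together and does not
depend on the spread of the points. After dimension reduction it becomes
$n^{O(1)}k^{O(k)}$ in any ambient dimension, where the exponent of $n$ is independent of
$k$. In contrast, every factor below $\sqrt[4]{3/2}$ requires size
$n^{\Omega(k)}=2^{\Omega(dk)}$ for some inputs with $d=\Theta(\log n)$
(Theorem~\ref{theorem:lower}). Below this threshold, the exponent $dk$ in Sheehy's
bound is thus the correct one.

A simpler variant of the scheme has size $n2^{O(d+\kappa\log\kappa)}$ with
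$\kappa=\min\{k,d+1\}$. It gives the factor $1+\eps$ for the $L_\infty$-norm and
$\sqrt[4]2+\eps$ for the Euclidean norm (Theorem~\ref{theorem:nerve}), and the
latter constant is optimal for large $k$. Altogether, the infimum of the Euclidean
factors that are attainable with the size bound of~\cite{ckr-lattice} is
$\sqrt[4]{3/2}$ if $k\le d$, and $\sqrt[4]2$ if $k$ is unrestricted
(Corollary~\ref{corollary:threshold}). Our results concern size and approximation
quality. The construction is explicit, but we do not claim the near-linear running
time of~\cite{ckr-lattice}.

On a high level, we cover space by small convex regions, which serve as candidate
positions for the center of a simplex. The nerve of this cover approximates the \Cech
filtration. To get below the factor $\sqrt[4]2$ that separates \Cech from Rips, we
attach to each region a summary of the surrounding input points which has only
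$k^{O(1)}$ elements. The main technical ingredients are the following.

\begin{itemize}
\item Suppose that many input points lie in nearly orthogonal directions from a
common center. Any given point is then at an almost predictable distance from all but a
few of them, and a single \emph{weighted point} can replace the whole group without
affecting low-degree homology. We show that such replacements raise squared
diameters from $2r^2$ to at most about $3r^2$, which explains the constant $3/2$.
Weighted points are found by repeatedly shrinking a ball, with a step as in the core-set
algorithm of B\u{a}doiu and Clarkson~\cite{bc}. The bounded-depth splitting is similar
in spirit to the regularity lemma for stable graphs~\cite{ms}.

\item As in~\cite{ckr-lattice}, the cover comes from barycentric subdivisions of
cubical grids, and as in~\cite{hmos}, its resolution adapts to the input. We keep
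only the faces of codimension at most $k+1$. The part of space that remains uncovered
is too thin to influence homology up to degree $k$, and the term $2^{O(d\log k)}$ drops
to $2^{O(d+k\log k)}$.
\end{itemize}

\subparagraph*{Outline}
Section~\ref{section:background} fixes the terminology and Section~\ref{section:grids}
describes the cover. In Section~\ref{section:scheme} we define the approximation and
prove the interleaving. Section~\ref{section:size} bounds its size, and
Section~\ref{section:lower} contains the lower bounds.
Section~\ref{section:conclusion} lists open questions.

\section{Background}
\label{section:background}

We assume familiarity with simplicial homology~\cite{eh-book}. We use reduced
homology $\tH_j$ over an arbitrary field, and logarithms to base $2$.

\subparagraph*{Filtrations and towers}
For a finite set $P$ in a normed space, the \emph{Rips complex}
$\ri_\alpha=\ri_\alpha(P)$ consists of the subsets of diameter at most $\alpha$.
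The \emph{\Cech complex} at radius $r$ consists of the subsets that lie in a ball of
radius $r$. A \emph{filtration} is an increasing family $(K_\alpha)_{\alpha>0}$ of
subcomplexes of a finite simplicial complex, and its \emph{size} is the total number
of simplices. A \emph{tower} is a finite sequence of complexes, indexed by increasing
scales and connected by simplicial maps; it is regarded as constant between these
scales. Its size counts the simplices that are not images of simplices from the
preceding scale. In both cases, the size is at least the number of simplices at any
one scale. Our upper bounds are filtrations, and our lower bounds hold for towers as well.

\subparagraph*{Interleavings}
Two persistence modules $(V_\alpha)_{\alpha>0}$ and $(W_\alpha)_{\alpha>0}$ are
\emph{$(a,b)$-interleaved} if there are linear maps $V_\alpha\to W_{a\alpha}$ and
$W_\alpha\to V_{b\alpha}$ that commute with the structure maps and whose two
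compositions are structure maps. For $a=b=c$, they are \emph{$c$-interleaved}. This is
the strong notion of interleaving, and it implies that the barcodes agree up to the
factor $c$~\cite{proximity}. The factors of consecutive interleavings multiply.
A filtration or tower is a \emph{$c$-approximation up to degree $k$} of another one if
their modules $\tH_j$ are $c$-interleaved for all $j\le k$. Only the
$(k+1)$-skeleta matter for this.

We use \emph{scale balancing} from~\cite{ckr-lattice}: if $V$ and $W$ are
$(a,b)$-interleaved, then $V$ and the rescaled module
$W'_\alpha:=W_{\alpha\sqrt{a/b}}$ are $\sqrt{ab}$-interleaved.

\subparagraph*{Three classical results}
By \emph{Jung's theorem}, the smallest ball enclosing a Euclidean point set of
diameter $D$ has radius at most $D/\sqrt2$; its center lies in the convex hull of the
set. By the \emph{nerve theorem}, a finite family of open subsets of $\R^d$, or of
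subcomplexes of a complex, has a union that is homotopy equivalent to its nerve,
provided that all non-empty intersections are contractible. If the sets grow with a
parameter, the resulting isomorphisms in homology commute with the
inclusions~\cite{nerve}. By the \emph{Johnson--Lindenstrauss lemma}~\cite{jl}, for
$0<\xi<1$, any $n$ points in a Euclidean space can be mapped to dimension
$O(\xi^{-2}\log n)$ so that each distance is multiplied by a number in $[1,1+\xi]$.

\section{Grids and cubes}
\label{section:grids}

We fix a set $P\subset\R^d$ of $n\ge2$ points, an integer $k\ge2$ and a
parameter $0<\eta\le1/100$. The constants in size bounds may depend on $\eta$, while
those in terms $O(\eta)$ are absolute. In this section, $\|\cdot\|$ is either the
Euclidean norm or the $L_\infty$-norm.

For $j\in\Z$, let $\square_j$ be the cubical complex of the integer lattice, scaled
so that its $d$-cubes have diameter $2^j$. We call its cells \emph{faces}.

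\begin{lemma}
\label{lemma:packing}
For $t\ge1$, a ball of radius $t2^j$ contains the barycenters of at most $(Ct)^d$
faces of $\square_j$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Each such face belongs to a $d$-cube inside the concentric ball of radius $2t2^j$, and
a $d$-cube has $3^d$ faces. It remains to compare volumes. This is immediate for the
$L_\infty$-norm. In the Euclidean case, a $d$-cube has volume $2^{jd}d^{-d/2}$ and the
unit ball has volume at most $(2\pi e/d)^{d/2}$, so the powers of $d$ cancel.
\end{proof}

\subparagraph*{Stars of faces}
In coordinates in which the cubes have side length $1$, a face $f$ is given by
conditions $x_i=n_i$ for $i\in J$ and $n_l\le x_l\le n_l+1$ for $l\notin J$, with integers
$n_1,\dots,n_d$. Its codimension is $|J|$. The \emph{star} of $f$ is the set of points with
\[
n_l<x_l<n_l+1,\qquad |x_i-n_i|<\tfrac12,\qquad
|x_i-n_i|<\min\{x_l-n_l,\;n_l+1-x_l\}
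\]
for all $i\in J$ and $l\notin J$. The star is open and convex, it contains the relative
interior of $f$, and it lies in the axis-parallel unit cube centered at the barycenter of $f$.
If $x$ is in the star, then the coordinates of $x$ in $J$ are strictly closer to integers
than the others, and $x$ and $J$ together determine $f$. Hence the faces of one grid whose
stars contain a given point are totally ordered by inclusion.

\subparagraph*{Sites}
Let $h(x)$ be the distance from $x$ to $P$, and for $p\in P$, let $\nu(p)$ be the
distance from $p$ to $P\setminus\{p\}$. Let $\Omega$ be an open axis-parallel cube of
side length $4\diam P$ centered at a point of $P$. We define two kinds of \emph{sites}.
Each site $z$ has an open convex \emph{region} $U_z\subseteq\Omega$.

\begin{itemize}
\item Every $p\in P$ is a \emph{central site}. Its region is the open axis-parallel
cube of diameter $\eta\nu(p)$ centered at $p$.
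\item Let $f$ be a face of $\square_j$ of codimension at most $k+1$ whose star meets
$\Omega$. Its barycenter $z$ is a \emph{grid site} if
\begin{equation}
\label{equation:site}
\frac{\eta h(z)}4\le 2^j\le\eta h(z)
\qquad\text{and}\qquad
\|z-p\|\ge\frac{\eta\nu(p)}{4\sqrt d}\quad\text{for all }p\in P.
\end{equation}
Its region is the intersection of the star with $\Omega$. Sites from different grids
are regarded as distinct.
\end{itemize}

There are finitely many sites. All points of a central region $U_p$ have $p$ as their
unique nearest point in $P$, so these regions are disjoint. For a grid site $z$ and
$x\in U_z$,
\begin{equation}
\label{equation:small}
|h(x)-h(z)|\le\|x-z\|\le\eta h(z)/2 .
\end{equation}

\begin{lemma}
\label{lemma:cover}
There is a finite union $\Xi$ of affine subspaces of codimension $k+2$ such that the
regions cover $\Omega\setminus\Xi$. If $k+2>d$, they cover $\Omega$, and we take $\Xi=\emptyset$.
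Every point lies in at most $3k+7$ regions.
\end{lemma}

\begin{proof}
For $x\in\Omega$ outside the central regions, choose $j$ with
$\eta h(x)/3<2^j\le2\eta h(x)/3$. Only finitely many values of $j$ occur. Let $\Xi$ be the
union of the affine hulls of all faces of codimension $k+2$ in these grids that meet
$\Omega$. If $x\notin\Xi$, it lies in the relative interior of a face of $\square_j$ of
codimension at most $k+1$. The barycenter $z$ of this face satisfies
$\|x-z\|\le\eta h(x)/3$. This gives the first condition in~\eqref{equation:site}. It also
gives the second one, since $\|z-p\|\ge\|x-p\|/2$ and $x\notin U_p$.

By~\eqref{equation:site} and~\eqref{equation:small}, the grid sites whose regions contain a
given point come from at most three consecutive grids. Each grid contributes at most $k+2$ of
them, and there is at most one central site.
\end{proof}

\section{Approximation scheme}
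\label{section:scheme}

Until Section~\ref{subsection:nerve}, the norm is Euclidean.

\subparagraph*{Weighted points}
A \emph{weighted point} $a$ has a \emph{center} $m_a\in\R^d$ and a \emph{weight}
$s_a\ge0$. We set
\[
\pi_a(y):=\|y-m_a\|^2+s_a,\qquad
\delta(a,b):=\|m_a-m_b\|^2+s_a+s_b=\pi_a(m_b)+s_b .
\]
One may think of $a$ as lying at distance $\sqrt{s_a}$ from $m_a$, in a new direction
orthogonal to everything else. Then $\pi_a$ and $\delta$ are squared distances. The
function $\sqrt{\pi_a}$ is convex and $1$-Lipschitz. We regard the points of $P$ as
weighted points of weight $0$.

The next inequality is the source of our approximation factor. For $e=0$, it says that
if $y$ and $v$ lie within distance $r$ of $z$ and $\|y-v\|^2\le2r^2$, then
$\pi_a(y)\le3r^2$.

\begin{lemma}
\label{lemma:reflection}
Let $a$ be a weighted point, and let $v,z\in\R^d$ and $e\ge0$ satisfy $\|v-m_a\|^2\le s_a$ and
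$\pi_a(z)\le\|v-z\|^2+e$. Then for all $y\in\R^d$,
\[
\pi_a(y)\le\tfrac12\|y-v\|^2+\|y-z\|^2+\|v-z\|^2+2e .
\]
\end{lemma}

\begin{proof}
Assume that $z$ is the origin, write $m=m_a$, and let $v':=2m-v$. By the parallelogram law,
\[
\|y-m\|^2=\tfrac12\|y-v\|^2+\tfrac12\|y-v'\|^2-\|v-m\|^2,\qquad
\|v'\|^2=2\|m\|^2+2\|v-m\|^2-\|v\|^2 .
\]
Since $\frac12\|y-v'\|^2\le\|y\|^2+\|v'\|^2$, we obtain
\[
\pi_a(y)\le\tfrac12\|y-v\|^2+\|y\|^2+2\|m\|^2+\|v-m\|^2+s_a-\|v\|^2 .
\]
Finally, $2\|m\|^2+\|v-m\|^2+s_a\le2\pi_a(z)\le2\|v\|^2+2e$.
\end{proof}

\subparagraph*{Nodes}
We set
\[
\gamma:=\eta^4/256,\qquad B:=\lceil18/\eta^2\rceil,\qquad N:=(k+3)(B+1)^2 .
\]
A \emph{node} is a weighted point $a$ together with a grid site $z_a$, an integer
\emph{depth} $\ell_a$ with $0\le\ell_a\le9/\gamma$, and a non-empty open convex region
$U_a\subseteq U_{z_a}$. We write $h_a:=h(z_a)$. The weight of a node is always
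$s_a=(9-\gamma\ell_a)h_a^2$, and its \emph{members} are the points of
\[
S_a:=\{v\in P\mid\|v-z_a\|\le3h_a,\ \|v-m_a\|^2\le s_a\}.
\]
A member $v$ \emph{passes the test} $y\in\R^d$ at $a$ if
\begin{equation}
\label{equation:test}
\pi_a(y)\le\|v-y\|^2+\eta^2h_a^2 ,
\end{equation}
and otherwise it \emph{fails}. For each node, we greedily choose a sequence
$p_1,p_2,\dots$ of members, with repetitions allowed, in which every $p_i$ passes the tests
$p_1,\dots,p_{i-1}$. We stop at length $N$ or when no member can be appended. This sequence is the
\emph{pool} of the node, and the node is \emph{full} if its pool has length $N$.

We generate the nodes in order of depth. Every grid site $z$ gives a node $a$ of
depth $0$ with $z_a=m_a=z$ and $U_a=U_z$. A node $a$ with $\ell_a+1\le9/\gamma$ has
\emph{children} of depth $\ell_a+1$ with the same site. The child \emph{for the test}
$y$ has the center $m_a+\frac{\eta^2}{128}(y-m_a)$. We create
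\begin{itemize}
\item a child for $y=z_a$ and one for each point $y$ in the pool of $a$, all with region $U_a$;
\item a child for $y=m_b$, with region $U_a\cap U_b$, for each node $b$ with
$\ell_b\le\ell_a$ and $U_a\cap U_b\ne\emptyset$.
\end{itemize}
In particular, the region of a node is an intersection of regions of sites.

\begin{lemma}
\label{lemma:shrink}
If a member $v$ of a node $a$ fails one of the tests listed above, then
$\ell_a+1\le9/\gamma$, and $v$ is a member of the child for this test.
\end{lemma}

\begin{proof}
Let $x\in U_a$. By~\eqref{equation:small}, the site and the members of $a$ lie within distance
$3.5h(x)$ of $x$. By induction on the depth and convexity, so does $m_a$. Let $y$ be the failed test.
Choosing $x$ in $U_a$, or in $U_a\cap U_b$ if $y=m_b$, we find
$\|y-m_a\|\le7h(x)\le8h_a$. For $t=\eta^2/128$ and $m'=m_a+t(y-m_a)$, it follows that
\begin{align*}
\|v-m'\|^2&=(1-t)\|v-m_a\|^2+t\|v-y\|^2-t(1-t)\|y-m_a\|^2\\
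&\le s_a-t\eta^2h_a^2+t^2\|y-m_a\|^2\;\le\;s_a-\gamma h_a^2 .
\end{align*}
The right-hand side is the weight of the child, and it is non-negative.
\end{proof}

\subparagraph*{Approximation complex}
For each site $z$, central or not, we also create an \emph{anchor} $a$. Its center is a
point of $P$ nearest to $z$ and its weight is $0$. We set $z_a:=z$, $h_a:=h(z)$ and
$U_a:=U_z$, and its pool consists of $N$ copies of its center. The anchors and the full nodes are the
\emph{Steiner vertices}. The \emph{birth time} of a Steiner vertex is
\[
r_a:=\max\{\sqrt{\pi_a(z_a)},\,h_a\}.
\]
Central anchors are born at time $0$. For a set $\omega$ of Steiner vertices, we write
$U_\omega:=\bigcap_{a\in\omega}U_a$. Our approximation complex at radius $r>0$ is
\[
\ux_r:=\{\omega\mid U_\omega\ne\emptyset,\ r_a\le r\text{ and }\delta(a,b)\le3r^2
\text{ for all }a,b\in\omega\}.
\]
These complexes form a filtration. We record two properties of Steiner vertices.

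\begin{lemma}
\label{lemma:near}
Let $\omega\neq\emptyset$ be a set of Steiner vertices born by time $r$, with
$U_\omega\ne\emptyset$. Unless $\omega$ is a single central anchor, $\diam U_\omega\le\eta r$, and
$\pi_a(x)\le(1+\eta)^2r^2$ for all $a\in\omega$ and $x\in U_\omega$.
\end{lemma}

\begin{proof}
Central regions are disjoint, so some $b\in\omega$ has a grid site, and $h_b\le r$.
The bound on the diameter follows from~\eqref{equation:small}, and so does the bound on
$\pi_a(x)$ if $z_a$ is a grid site. For a central anchor $a$, we have
$\|x-m_a\|=h(x)\le(1+\eta)h_b$.
\end{proof}

\begin{lemma}
\label{lemma:pool}
Let $p_1,\dots,p_N$ be the pool of a Steiner vertex $a$, and let $y\in\R^d$. All but at most
$B$ indices $i$ satisfy
\[
\|p_i-y\|^2\le(1+\eta)\pi_a(y)+\eta r_a^2 .
\]
\end{lemma}

\begin{proof}
This is trivial for anchors. For a node, let $u_i:=p_i-m_a$ and $w:=y-m_a$. Then
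$\|u_i\|^2\le s_a\le9h_a^2$. For $j<i$, the point $p_i$ passes the test $p_j$, which gives
$2\langle u_i,u_j\rangle\le\|u_i\|^2-s_a+\eta^2h_a^2\le\eta^2h_a^2$.
Suppose that $q$ indices satisfy $\langle u_i,w\rangle<-\eta h_a\|w\|$. Summing over these indices,
\[
q^2\eta^2h_a^2\le\Big\|\sum u_i\Big\|^2\le9qh_a^2+\tfrac12q^2\eta^2h_a^2 ,
\]
so $q\le B$. For every other index,
$\|p_i-y\|^2\le\pi_a(y)+2\eta h_a\|w\|\le\pi_a(y)+\eta\|w\|^2+\eta h_a^2$.
\end{proof}

\subsection{Interleaving}
\label{subsection:interleaving}

We compare $\ux_r$ with the Rips complex through an auxiliary complex $\um_r$, which is
used only in the analysis. Its vertex set is the disjoint union of $P$ and the Steiner
vertices born by time $r$. A set $\tau\cup\omega$, with $\tau\subseteq P$ and $\omega$ a set of such
Steiner vertices, is a simplex of $\um_r$ if
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em]
\item $U_\omega\ne\emptyset$, and $\delta(a,b)\le2r^2$ for all $a,b\in\omega$;
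\item $\dist(v,U_\omega)\le(1+3\eta)r$ and $\delta(v,a)\le(2+3\eta)r^2$ for all $v\in\tau$, $a\in\omega$;
\item $\|u-v\|^2\le(2+7\eta)r^2$ for all $u,v\in\tau$.
\end{enumerate}
The first two conditions are void if $\omega=\emptyset$. Note that $\delta(a,a)=2s_a\le2r^2$ holds
automatically. With $\lambda:=\sqrt{2+7\eta}$, we have the inclusions
\[
\ri_{\lambda r}\subseteq\um_r,\qquad\ux_r\subseteq\um_{\sqrt{3/2}\,r}.
\]
We first show that the Steiner vertices do not alter low-degree homology. The argument is a
variant of the common-neighbor criterion for the connectivity of clique
complexes~\cite{kahle,meshulam}.

\begin{lemma}
\label{lemma:steiner}
The inclusion $\ri_{\lambda r}\subseteq\um_r$ induces isomorphisms on $\tH_j$ for $j\le k$.
\end{lemma}

\begin{proof}
For a non-empty simplex $\omega\in\um_r$ of Steiner vertices, let $Q_\omega$ be the set of
points $v\in P$ that satisfy (M2), and let $L_\omega:=\ri_{\lambda r}(Q_\omega)$. We claim that if
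$|\omega|\le k+2$, then $L_\omega$ is non-empty and $\tH_q(L_\omega)=0$ for $q\le k$.

Fix $a\in\omega$ with pool $p_1,\dots,p_N$, and a point $x\in U_\omega$ with
$\pi_a(x)\le(1+\eta)^2r^2$. Such a point exists by Lemma~\ref{lemma:near}; for a single central
anchor, take its center. We apply Lemma~\ref{lemma:pool} to $y=x$ and to $y=m_b$ for each
$b\in\omega$. All but $(k+3)B$ indices satisfy
\[
\|p_i-x\|^2\le\big((1+\eta)^3+\eta\big)r^2\le(1+3\eta)^2r^2,\qquad
\delta(p_i,b)\le(1+\eta)\delta(a,b)+\eta r^2\le(2+3\eta)r^2
\]
for all $b\in\omega$, and hence $p_i\in Q_\omega$. We discard the other indices. Next, for any
$v\in Q_\omega$, all but $B$ indices satisfy
\[
\|p_i-v\|^2\le(1+\eta)(2+3\eta)r^2+\eta r^2\le\lambda^2r^2 .
\]
We repeatedly select a remaining index $i$, and discard it along with the at most $B$ indices
whose points are farther than $\lambda r$ from $p_i$. By the choice of $N$, we select more than
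$(k+2)B$ indices, and their points form a simplex of $L_\omega$.

Consider the closed stars of the selected points in $L_\omega$. Since $L_\omega$ is a clique
complex, any intersection of these stars is a cone. So their union is contractible by the nerve theorem.
A simplex with at most $k+2$ vertices lies in one of these stars, because each of its vertices rules
out at most $B$ indices. Thus a contractible subcomplex of $L_\omega$ contains the $(k+1)$-skeleton,
which proves the claim.

Let $K^i\subseteq\um_r$ consist of the simplices with at most $i$ Steiner vertices, so that
$K^0=\ri_{\lambda r}$. For $i\ge1$, the relative chain complex of $(K^i,K^{i-1})$ splits according
to $\omega$, and
\[
H_j(K^i,K^{i-1})\cong\bigoplus_{|\omega|=i}\tH_{j-i}(L_\omega).
\]
For $j\le k+1$ this vanishes, by the claim if $i\le k+2$, and because $j-i<-1$ otherwise. Hence
$H_j(\um_r,\ri_{\lambda r})=0$ for $j\le k+1$.
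\end{proof}

It remains to map $\um_r$ back to $\ux$. We assign a location in space to each point of the
complex, and then replace the input points by Steiner vertices near that location.

\subparagraph*{Locations}
Let $\um$ be the $(k+1)$-skeleton of $\bigcup_r\um_r$. Choose $r_0>0$ so that $\um_r$ and $\ux_r$
are constant for $0<r\le2r_0$. For each simplex $\sigma=\tau\cup\omega$ of $\um$, we choose a point
$x_\sigma\in\Omega$, independently of $r$. If $\omega=\emptyset$, it is the center of the smallest
ball enclosing $\tau$. If $\omega$ is a single central anchor, it is the center $p$ of that anchor.
Otherwise, it is any point of $U_\omega$.

If $\sigma\in\um_r$, then $\pi_a(x_\sigma)\le(1+5\eta)^2r^2$ for all $a\in\sigma$. In the first case this
follows from Jung's theorem and (M3). In the second case it follows from (M2), since
$\dist(v,U_p)\ge(1-\eta/2)\|v-p\|$ for $v\in P$. In the third case it follows from (M2) and
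Lemma~\ref{lemma:near}. We now move each $x_\sigma$ by less than $\eta r_0$ into general position,
staying inside $\Omega$ and $U_\omega$. As $\Xi$ has codimension $k+2$, we may assume that the convex hull
of any $k+2$ or fewer of these points avoids $\Xi$.

We write points of the geometric realization $|\um|$ as convex combinations $\mu=\sum_a\mu_aa$ of
vertices. Let $t_0:=1/(k+3)$. For $0\le t\le t_0$, the set $\sigma_t(\mu):=\{a\mid\mu_a>t\}$ is a
non-empty simplex. We define
\[
x(\mu):=\frac1{t_0}\int_0^{t_0}x_{\sigma_t(\mu)}\,dt,\qquad
\theta(\mu):=\frac{\sum_a\max\{\mu_a-t_0,0\}\,a}{\sum_a\max\{\mu_a-t_0,0\}} .
\]
Both maps are continuous. The support of $\theta(\mu)$ is $\sigma(\mu):=\sigma_{t_0}(\mu)$, which is
contained in every $\sigma_t(\mu)$. By convexity, for $r\ge r_0$, $\mu\in|\um\cap\um_r|$ and
$a\in\sigma(\mu)$,
\begin{equation}
\label{equation:location}
\pi_a(x(\mu))\le(1+6\eta)^2r^2,\qquad\text{and}\qquad
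x(\mu)\in U_a\ \text{ if $a$ is a Steiner vertex.}
\end{equation}
The point $x(\mu)$ is a convex combination of at most $k+2$ points $x_\sigma$. So the image
$X:=x(|\um|)$ is a compact subset of $\Omega\setminus\Xi$.

\subparagraph*{Representatives}
For a site or a node $a$, let $g_a(x)$ be the distance from $x$ to the complement of $U_a$. By
Lemma~\ref{lemma:cover} and compactness, there is $g_0>0$ such that every $x\in X$ has a site $z$ with
$g_z(x)>g_0$. We say that a Steiner vertex $a$ \emph{represents} $v\in P$ at $x$ in the following two cases.
\begin{itemize}
\item $a$ is an anchor with $x\in U_a$, and $m_a=v$ or $\|x-m_a\|<\frac12\|x-v\|$.
\item $a$ is a full node with $v\in S_a$ and $g_a(x)>g_02^{-\ell_a}$, and $v$ passes the following
tests at $a$: the test $z_a$, and the test $m_b$ for every node $b$ with $\ell_b\le\ell_a$ and
$g_b(x)\ge g_02^{-\ell_a}$.
\end{itemize}
For fixed $a$ and $v$, the set of such points $x$ is open.

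\begin{lemma}
\label{lemma:represent}
Every $v\in P$ has a representative at every $x\in X$.
\end{lemma}

\begin{proof}
Take a site $z$ with $g_z(x)>g_0$. If $z$ is central, its anchor represents $v$. So assume that $z$ is a
grid site whose anchor does not represent $v$. By~\eqref{equation:small}, we then have
$\|x-v\|\le(2+\eta)h(z)$ and $\|v-z\|\le3h(z)$. Hence $v$ is a member of the node of depth $0$ at $z$.

Among all nodes with $v\in S_a$ and $g_a(x)>g_02^{-\ell_a}$, let $a$ have maximal depth. Suppose that $a$
does not represent $v$. Then $v$ fails one of the tests required above, or $a$ is not full. In the latter
case $v$ fails a test from the pool, since the pool cannot be extended. By Lemma~\ref{lemma:shrink}, $v$ is
a member of the corresponding child $a'$. Its region is $U_a$ or $U_a\cap U_b$, so
$g_{a'}(x)\ge g_02^{-\ell_a}>g_02^{-\ell_{a'}}$. This contradicts the choice of $a$.
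\end{proof}

\begin{lemma}
\label{lemma:key}
Let $r\ge r_0$, $r':=(1+10\eta)r$, $\mu\in|\um\cap\um_r|$ and $x:=x(\mu)$. Let $\sigma^\ast$ consist of
$\sigma:=\sigma(\mu)$ and all representatives at $x$ of the input points in $\sigma$. Then $\sigma^\ast$ is a
simplex of $\um_{\sqrt{3/2}\,r'}$, and its Steiner vertices form a simplex of $\ux_{r'}$.
\end{lemma}

\begin{proof}
The regions of all Steiner vertices in $\sigma^\ast$ contain $x$. It is therefore enough to show that these
vertices are born by time $r'$, and that $\pi_a(x)\le r'^2$ and $\delta(a,b)\le3r'^2$ for all
$a,b\in\sigma^\ast$.

Let $R:=(1+\eta)(1+6\eta)r$, so that $(1+2\eta)R\le r'$. For $u,v\in\sigma$, we have
$\delta(u,v)\le2R^2$, and $\pi_u(x)$ is bounded by~\eqref{equation:location}. Let $a$ represent
$v\in\sigma$, and suppose that $z_a$ is a grid site. Then
$h_a\le\|v-z_a\|\le(1+6\eta)r+\eta h_a/2$. Hence
\begin{equation}
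\label{equation:radius}
h_a\le R,\qquad\|x-z_a\|\le\eta(1+6\eta)r,\qquad\pi_u(z_a)\le R^2\quad\text{for all }u\in\sigma .
\end{equation}
If $a$ is a node, the test $z_a$ gives $\pi_a(z_a)\le(1+\eta^2)R^2$, so $r_a\le r'$ and $\pi_a(x)\le r'^2$.
If $a$ is an anchor of either kind, then $r_a=h_a\le R$ and $\|x-m_a\|\le\|x-v\|\le R$.

We turn to the values of $\delta$. An anchor $a$ with $m_a=v$ is the same weighted point as $v$ and needs no
separate treatment. Any other anchor $a$ that represents $v$ has $\|x-m_a\|\le r'/2$, so
$\delta(a,b)=\pi_b(m_a)\le(3r'/2)^2\le3r'^2$ for all $b\in\sigma^\ast$.

Next, let a node $a$ represent $v\in\sigma$, and let $u\in\sigma$ be arbitrary. We apply
Lemma~\ref{lemma:reflection} with $z=z_a$, $y=m_u$ and $e=\eta^2h_a^2$. With~\eqref{equation:radius}, this gives
\begin{equation}
\label{equation:onesided}
\delta(a,u)\le\tfrac12\delta(u,v)+\pi_u(z_a)+\pi_v(z_a)+2\eta^2h_a^2\le(3+2\eta^2)R^2 .
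\end{equation}

Finally, let nodes $a$ and $b$ represent $v\in\sigma$ and $u\in\sigma$, where $\ell_b\le\ell_a$. Since
$g_b(x)>g_02^{-\ell_b}\ge g_02^{-\ell_a}$, the point $v$ passes the test $m_b$ at $a$. Applying
\eqref{equation:onesided} to the node $b$ and the point $v$, we get
\[
\delta(a,b)=\pi_a(m_b)+s_b\le\delta(b,v)+\eta^2h_a^2\le(3+3\eta^2)R^2\le3r'^2 .\qedhere
\]
\end{proof}

The last step explains why nodes are tested against each other: it lets us replace both ends of an edge at
essentially the cost of replacing one.

\begin{lemma}
\label{lemma:interleaving}
After multiplying its scales by a constant that depends only on $\eta$, the filtration $(\ux_r)_{r>0}$ is a
$(\sqrt[4]{3/2}+O(\eta))$-approximation of the Euclidean Rips filtration of $P$ up to degree $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:represent} and a partition of unity on $X$, we can choose for each $v\in P$ a convex
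combination $\varphi(x,v)$ of representatives of $v$ at $x$ that depends continuously on $x\in X$. For a Steiner
vertex $a$, set $\varphi(x,a):=a$. We define the continuous map
\[
F(\mu):=\sum_a\theta(\mu)_a\,\varphi(x(\mu),a),\qquad\mu\in|\um| .
\]
By Lemma~\ref{lemma:key}, $F$ sends the $(k+1)$-skeleton of $\um_r$ to $|\ux_{r'}|$, where $r'=(1+10\eta)r$.
Moreover, this restriction of $F$ is homotopic to the inclusion within $|\um_{\sqrt{3/2}\,r'}|$: move linearly
from $\mu$ to $\theta(\mu)$ in the support of $\mu$, and then linearly to $F(\mu)$ in $\sigma^\ast$. Both
statements extend to $r<r_0$, because the complexes involved are then the same as for $r_0$. On the
$(k+1)$-skeleton of $\ux_r$, we have $F=\theta$, which is homotopic to the inclusion within $|\ux_r|$.

Thus, for $j\le k$, the map $F$ and the inclusion induce maps
\[
\tH_j(\um_r)\to\tH_j(\ux_{(1+10\eta)r}),\qquad\tH_j(\ux_r)\to\tH_j(\um_{\sqrt{3/2}\,r})
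\]
whose compositions are structure maps. They commute with the structure maps, since $F$ does not depend on $r$.
So the two modules are $(1+10\eta,\sqrt{3/2})$-interleaved. Lemma~\ref{lemma:steiner} identifies
$\tH_j(\um_r)$ with $\tH_j(\ri_{\lambda r})$, and scale balancing completes the proof.
\end{proof}

\subsection{The nerve of the cover}
\label{subsection:nerve}

We again allow both norms. Let $\un_r$ be the nerve of the regions $U_z$ with $h(z)\le r$.

\begin{lemma}
\label{lemma:nerve}
The filtration $(\un_r)_{r>0}$ is a $(1+O(\eta))$-approximation of the \Cech filtration of $P$ up to degree $k$,
and in all degrees if $k+2>d$.
\end{lemma}

\begin{proof}
For $p\in P$, let $A_p$ be the union of $U_p$ and the open ball of radius $r$ around $p$, intersected with $\Omega$.
This set is star-shaped. If it meets $A_q$ for some $q\ne p$, then $r\ge\nu(p)/3$, so $U_p$ lies in the ball.
Hence the intersections of two or more of these sets are convex. Since $\Omega$ contains the bounding box of $P$,
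their nerve consists of the subsets of $P$ that lie in a ball of radius less than $r$. By the nerve theorem, the
unions $Y_r:=\bigcup_pA_p$ therefore form a $(1+\eta)$-approximation of the \Cech filtration.

Likewise, $\un_r$ has the homology of the union $W_r$ of its regions. By~\eqref{equation:small} and
Lemma~\ref{lemma:cover},
\[
W_r\setminus\Xi\subseteq Y_{(1+\eta)r}\setminus\Xi,\qquad Y_r\setminus\Xi\subseteq W_{(1+\eta)r}\setminus\Xi .
\]
By general position, chains of dimension at most $k+1$ in an open subset of $\R^d$ can be moved off $\Xi$. So
removing $\Xi$ does not change $\tH_j$ for $j\le k$. If $k+2>d$, nothing is removed.
\end{proof}

\section{Size of the approximation}
\label{section:size}

The number of sites can depend on the spread of $P$. We avoid this by first splitting off well-separated
clusters, a familiar step in linear-size meshing (compare~\cite{hmos}).

\subsection{Removing tight clusters}

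A \emph{tight cluster} of a set $Q$ is a proper subset $\Gamma$ with at least two points and
$\dist(\Gamma,Q\setminus\Gamma)\ge\diam(\Gamma)/\eta$.

\begin{lemma}
\label{lemma:split}
There are sets $P_1,\dots,P_m\subseteq P$ without tight clusters, with $|P_i|\ge2$ and $\sum_i|P_i|\le2n$, such
that for all $j$, the modules $\tH_j(\ri_\alpha(P))$ and $\bigoplus_i\tH_j(\ri_\alpha(P_i))$ are
$(1+O(\eta))$-interleaved.
\end{lemma}

\begin{proof}
Let $Q_1:=P$. If $Q_i$ has no tight cluster, set $P_i:=Q_i$ and stop. Otherwise, let $P_i$ be an inclusion-minimal
tight cluster of $Q_i$, and obtain $Q_{i+1}$ by contracting $P_i$ to one of its points $q_i$. A tight cluster of
$P_i$ would be one of $Q_i$, so there is none. Also, $\sum_i(|P_i|-1)=n-1$.

Let $p^{(i)}\in Q_i$ be the image of $p\in P$ under the contractions. For $p\ne q$, let $i$ be the first index with
$p^{(i)},q^{(i)}\in P_i$, and set $D(p,q):=\|p^{(i)}-q^{(i)}\|$. Let $i_1<\dots<i_t$ be the indices $l<i$ with
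$p^{(l)}\in P_l$. By tightness, each term of the sequence
\[
\diam P_{i_1},\ \dots,\ \diam P_{i_t},\ D(p,q)
\]
is at most $\eta$ times the next one. Hence $\|p-p^{(i)}\|\le\frac\eta{1-\eta}D(p,q)$, and the same holds for $q$.
So $\|p-q\|/D(p,q)$ lies in $[1-3\eta,1+3\eta]$, and we may replace $\ri_\alpha$ by the clique complex $\ri^D_\alpha$
of the pairs with $D\le\alpha$.

On $P_i$, the function $D$ is the original distance. For $p\in P_i$ and $q\in Q_i\setminus P_i$, we have
$D(p,q)=D(q_i,q)\ge\diam P_i$. Consider the inclusion
\[
\ri_\alpha(P_i)\cup\ri^D_\alpha(Q_{i+1})\subseteq\ri^D_\alpha(Q_i),
\]
whose left-hand side is a wedge at $q_i$. For $\alpha<\diam P_i$, it is an equality. For larger $\alpha$, contracting
$P_i$ to $q_i$ is contiguous to the identity on both sides, so both sides deformation retract to
$\ri^D_\alpha(Q_{i+1})$. The inclusion is thus always a homotopy equivalence, and the lemma follows by induction.
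\end{proof}

\subsection{Counting simplices}

\begin{lemma}
\label{lemma:sites}
If $P$ has no tight cluster, there are $n2^{O(d)}$ sites.
\end{lemma}

\begin{proof}
Let $\rho_j:=2^j/\eta$. Prefixes of a farthest-point ordering of $P$ give nested sets $T_j\supseteq T_{j+1}$ such that
the points of $T_j$ are more than $\rho_j$ apart and every point of $P$ is within $\rho_j$ of $T_j$. A site $z$ from
$\square_j$ satisfies $\rho_j\le h(z)\le4\rho_j$. Let $p$ be a point of $P$ nearest to $z$. We charge $z$ to a pair
$(j,q)$ with $q\in T_j$ and $\|p-q\|\le\rho_j$. By Lemma~\ref{lemma:packing}, each pair is charged $2^{O(d)}$ times.

Let $L:=20\sqrt d/\eta$. Call $(j,q)$ \emph{crowded} if another point of $T_j$ lies within $L\rho_j$ of $q$, and let
$t:=\lceil\log(2L)\rceil$. For a crowded pair, $q$ or this neighbor is missing from $T_{j+t}$, and no point is within
$L\rho_j$ of two points of $T_{j+t}$. So there are at most $2(|T_j|-|T_{j+t}|)$ crowded pairs for each $j$, and at most
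$2tn$ in total.

Now suppose that $z$ is charged to a pair $(j,q)$ that is not crowded. The set $\Gamma$ of input points within $\rho_j$
of $q$ contains $p$, has diameter at most $2\rho_j$, and is farther than $(L-2)\rho_j$ from the rest of $P$.
By~\eqref{equation:site}, $\nu(p)\le16\sqrt d\,\rho_j/\eta<(L-2)\rho_j$, so $\Gamma\ne\{p\}$. Since $\Gamma$ is not a tight
cluster, $\Gamma=P$. Then $T_j=\{q\}$ and $\frac12\diam P\le\rho_j\le h(z)\le4\sqrt d\diam P$, which leaves
$O(\log(2d))$ such pairs.
\end{proof}

The \emph{stack} of a point $x$ is the set of all sites whose regions contain $x$.

\begin{lemma}
\label{lemma:stacks}
If $P$ has no tight cluster, there are $n2^{O(d+k\log k)}$ different stacks.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:sites}, it suffices to count the stacks that contain a given grid site $z$, say from $\square_j$.
A central site in such a stack must be the point of $P$ nearest to $z$. The grid sites come from
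$\square_{j-2},\dots,\square_{j+2}$ and lie within distance $O(2^j)$ of $z$. In each of these grids, they correspond to a
chain of faces of codimension at most $k+1$. We obtain any such chain by choosing a $d$-cube near $z$, passing to a
facet at most $k+1$ times, and selecting a subset of the resulting faces. By Lemma~\ref{lemma:packing}, this gives
$2^{O(d)}(2d)^{O(k)}$ possibilities. Finally, $d^k\le e^dk^k$.
\end{proof}

\begin{lemma}
\label{lemma:nodes}
Every point $x$ lies in the regions of $k^{O(1)}$ Steiner vertices, and these vertices are determined by the stack of $x$.
\end{lemma}

\begin{proof}
The second claim holds because all regions are intersections of regions of sites. By Lemma~\ref{lemma:cover}, at most
$3k+7$ anchors are involved. Let $n_\ell$ be the number of nodes of depth at most $\ell$ whose regions contain $x$. Then
$n_0\le3k+7$. If the region of a child contains $x$, so do the regions of the one or two nodes that define it. Hence
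\[
n_{\ell+1}\le n_\ell+n_\ell(N+1+n_\ell).
\]
The claim follows because $N=O(k)$ and the depth is at most $9/\gamma$, which depends only on $\eta$.
\end{proof}

\begin{theorem}
\label{theorem:main}
Fix $\eps>0$. For every set of $n$ points in $\R^d$ and every $k\ge2$, there is a filtration of size
$n2^{O(d+k\log k)}$ which is a $(\sqrt[4]{3/2}+\eps)$-approximation of the Euclidean Rips filtration up to degree $k$.
There is also such a filtration of size $n^{O(1)}k^{O(k)}$, independently of $d$. The implied constants depend only on $\eps$.
\end{theorem}

\begin{proof}
Let $\eta$ be a sufficiently small multiple of $\min\{\eps,1\}$. For each set $P_i$ from Lemma~\ref{lemma:split}, we take the
$(k+1)$-skeleton of its filtration $\ux$. Each simplex consists of at most $k+2$ Steiner vertices whose regions have a common
point. By Lemmas~\ref{lemma:stacks} and~\ref{lemma:nodes}, there are $|P_i|2^{O(d+k\log k)}k^{O(k)}$ simplices. We glue the $m$
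filtrations to a wedge by identifying one central anchor from each. These anchors are present at all scales, so the reduced
homology of the wedge is the direct sum of the $m$ modules. The approximation factor follows from
Lemmas~\ref{lemma:interleaving} and~\ref{lemma:split}.

For the second bound, we first reduce the dimension to $O(\eta^{-2}\log n)$ with the Johnson--Lindenstrauss lemma. This costs
another factor of at most $1+\eta$.
\end{proof}

\begin{theorem}
\label{theorem:nerve}
Fix $\eps>0$. Let $k\ge2$ and $\kappa:=\min\{k,d+1\}$. For every set of $n$ points in $\R^d$, the $L_\infty$-Rips filtration has a
$(1+\eps)$-approximation and the Euclidean Rips filtration has a $(\sqrt[4]2+\eps)$-approximation up to degree $k$, by filtrations
of size $n2^{O(d+\kappa\log\kappa)}$.
\end{theorem}

\begin{proof}
We proceed as before, using the filtrations $\un$ built with $\kappa$ in place of $k$. Each simplex is a subset of a stack, and a
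stack has at most $3\kappa+7$ elements. So Lemma~\ref{lemma:stacks} gives the size bound. For the $L_\infty$-norm, the \Cech complex
at radius $r$ equals $\ri_{2r}$. For the Euclidean norm, it lies between $\ri_{\sqrt2r}$ and $\ri_{2r}$ by Jung's theorem.
Lemmas~\ref{lemma:nerve} and~\ref{lemma:split} and scale balancing give the factors.
\end{proof}

\section{Lower bounds}
\label{section:lower}

Any $c$-approximation $K$ factors the map $\tH_j(\ri_\alpha)\to\tH_j(\ri_{c^2\alpha})$ through $\tH_j(K_{c\alpha})$. As
in~\cite{mccabe}, we exploit this with a join of many copies of one small complex. Joins were used by Goff~\cite{goff} to obtain
Euclidean Rips complexes with large Betti numbers at a single scale. Here, the homology has to survive over a long range of
scales. The ratio $\sqrt{3/2}$ that we obtain also occurs in the hardness of discrete Euclidean $k$-center~\cite{abbasi}.

\begin{theorem}
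\label{theorem:lower}
Let $k\ge2$. In the following statements, the implied constants depend only on $c$.
\begin{enumerate}[label=(\alph*)]
\item Let $1\le c<\sqrt[4]{3/2}$, $m\ge2$ and $t:=\lfloor(k+1)/2\rfloor$. There are $n=2mt$ points in dimension $O(\log n)$ for which
every $c$-approximation of the Euclidean Rips filtration up to degree $k$ has size at least $(m-1)^t$.
\item Let $1\le c<\sqrt[4]2$. There are $2k+2$ points in dimension $O(\log k)$ for which every such $c$-approximation has size at
least $2^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take orthonormal vectors $f_i$ and $e_{ij}$ for $1\le i\le t$ and $1\le j\le m$, and consider the points
\[
(e_{ij}\pm f_i)/\sqrt2 .
\]
Points with different $i$ have squared distance $2$. For equal $i$, the squared distance is $1$ if only $j$ differs, $2$ if only the
sign differs, and $3$ if both differ. For $\sqrt2\le\alpha<\sqrt3$, the Rips complex is therefore the join of $t$ copies of a complex
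that consists of two $(m-1)$-simplices and a perfect matching between their vertices. Each copy is homotopy equivalent to a wedge of
$m-1$ circles. Hence $\tH_{2t-1}$ of the join has dimension $(m-1)^t$, and $2t-1\le k$.

Choose $\xi>0$ with $c^2(1+\xi)<\sqrt{3/2}$ and apply the Johnson--Lindenstrauss lemma. For the new points and
$\alpha:=\sqrt2(1+\xi)$, both $\ri_\alpha$ and $\ri_{c^2\alpha}$ equal the same join. So $\tH_{2t-1}(K_{c\alpha})$ has dimension at
least $(m-1)^t$, and $K_{c\alpha}$ has at least this many simplices.

(b) Take the points $\pm e_1,\dots,\pm e_{k+1}$. For $\sqrt2\le\alpha<2$, their Rips complex is the boundary of a cross-polytope, which
is a $k$-sphere. The same argument with $c^2(1+\xi)<\sqrt2$ gives $\tH_k(K_{c\alpha})\ne0$. So $K_{c\alpha}$ contains a $k$-simplex
together with all its non-empty subsets.
\end{proof}

\begin{corollary}
\label{corollary:threshold}
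Consider the factors $c$ for which the Euclidean Rips filtration of any $n$ points in $\R^d$ has a $c$-approximation up to degree $k$ of
size $n2^{O(d\log k)}$. If this is required for $2\le k\le d$, their infimum is $\sqrt[4]{3/2}$. If it is required for all $k\ge2$, their
infimum is $\sqrt[4]2$.
\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{theorem:main} and~\ref{theorem:nerve}. For $c<\sqrt[4]{3/2}$, we use Theorem~\ref{theorem:lower}(a) with
$m$ large compared to $k$. Adding zero coordinates if necessary, we have $d=\Theta(\log n)$ and $d\ge k$. The size is then at least
$n^{\Omega(k)}=2^{\Omega(dk)}$, which exceeds $n2^{O(d\log k)}$ once $k$ is large. For $c<\sqrt[4]2$, the points of
Theorem~\ref{theorem:lower}(b) need size $2^k$, whereas $n2^{O(d\log k)}=2^{O(\log^2k)}$.
\end{proof}

\section{Conclusion}
\label{section:conclusion}

The size needed to approximate Euclidean Rips filtrations changes abruptly at the factor $\sqrt[4]{3/2}$. Below it, the exponent of the
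worst-case size contains the product of the dimension and the homological degree. Above it, the two parameters separate. In particular, in
degrees up to the dimension, a sparse approximation can be closer to the Rips filtration than the \Cech filtration is in the worst case.

Several questions remain. Between $\sqrt[4]{3/2}$ and $\sqrt[4]2$, the dependence of the size on $k$ lies between $2^{\Omega(k)}$ and
$2^{O(k\log k)}$, and we do not know which is correct. Our constants are also far from practical. In the exponent of
Theorem~\ref{theorem:main}, the coefficient of $d$ is $O(\log(1/\eps))$, but our bound on the coefficient of $k\log k$ is exponential in
$\eps^{-4}$. Finally, building the filtration only requires distance computations and intersection tests for convex polytopes, since the
complex $\um_r$ and the map $F$ belong to the analysis. It would be interesting to carry out this construction in time near-linear in $n$.

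\end{document}
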